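\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Steady Alfv\'en wings for 3D ideal magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct steady flows of an ideal, incompressible, magnetized fluid past a cloud of neutral gas. They carry two standing Alfv\'en waves which extend to infinity. The conductance of the cloud can be arbitrarily large if the Alfv\'en Mach number is small, and the solutions then converge to Neubauer's model.
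\end{abstract}

\maketitle

\section{Introduction}

An obstacle moving across a magnetic field in a conducting fluid is accompanied by two tubes of standing waves, its \emph{Alfv\'en wings}. They are the accepted description of the interaction of Io with the magnetosphere of Jupiter. Our aim is to obtain them as exact solutions of the nonlinear system
\begin{equation*}\tag{MHD}
\left\{\begin{array}{l}
u\cdot\nabla u-B\cdot\nabla B+\nabla p=-\nu(x)u,\\
u\cdot\nabla B-B\cdot\nabla u=0,\qquad \dv u=\dv B=0,
\end{array}\right.\qquad x\in\RR^3 .
\end{equation*}
Here $p$ is the total pressure, and the compactly supported function $\nu\geq0$ is the frequency of collisions with a neutral gas at rest. The unperturbed state is $u=Me_1$, $B=e_3$, so that $M$ is the Alfv\'en Mach number.

\subsection{Known results}

\subsubsection*{The steady problem}
The linear wings were found by Drell, Foley and Ruderman~\cite{DFR}. Neubauer~\cite{N1} described a single wing by an exact nonlinear solution which is invariant along its axis. Matching two such solutions to the obstacle leads to a planar elliptic equation for the electric potential, see~\cite{N1,N2,Saur}. This matching is formal: the region where the wings meet is not solved for, and their interaction is neglected. Wings are also seen in simulations, for instance in~\cite{CL}. To our knowledge, no existence theorem for the three-dimensional nonlinear problem was available, even for small $\nu$.

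\subsubsection*{The Cauchy problem}
For $\nu=0$, Bardos, Sulem and Sulem~\cite{BSS} proved that small localized perturbations of a constant magnetic field are global. Their theorem was extended to the dissipative equations by He, Xu and Yu~\cite{HXY}, Cai and Lei~\cite{CaL}, and Wei and Zhang~\cite{WZ}. The scattering fields were studied by Li and Yu~\cite{LY}. These works rely on the fact that two localized waves travelling in opposite directions separate after a finite time. They do not apply to wings, which have infinite energy and remain attached to their source.

\subsection{The crossing of the wings}\label{heur}
Set
$$
a^\pm=Me_1\pm e_3,\qquad z^\pm=(u-Me_1)\mp(B-e_3).
$$
In these Els\"asser variables, (MHD) becomes
\begin{equation}\label{els}
(a^\pm+z^\mp)\cdot\nabla z^\pm+\nabla p=-\nu u,\qquad \dv z^\pm=0,\qquad u=Me_1+\tfrac12(z^++z^-).
\end{equation}
The obstacle emits $z^\pm$ along the half line $\Gamma_\pm=\{ta^\pm,\ t\geq0\}$. Natural coordinates across this line are
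$$
y^\pm=(x_1\mp Mx_3,\,x_2).
$$
Neither wave interacts with itself, and the group velocities $a^+$ and $a^-$ differ. In the terminology of Germain, Masmoudi and Shatah~\cite{GMS}, the nonlinearity has no space resonances. Correspondingly, every point is far from at least one of the lines $\Gamma_\pm$, and $z^+\otimes z^-$ decays in all directions although neither factor does.

This is not enough when $\nu$ is large. The pressure spreads $z^+$ over the whole space, in particular over the wing $\Gamma_-$. That wing has amplitude of order $M$, but since $a^+\cdot\nabla y^-=(2M,0)$, it takes a time of order $1/M$ to cross it. Its effect on $z^+$ therefore remains of order one as $M\to0$, and one must make sure that it cannot trap $z^+$. We shall see that the crossing takes place along the streamlines of Neubauer's flow, and that the equation defining this flow provides a function which increases strictly along all of them.

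\subsection{Main result}
Fix a smooth function $\nu_0\geq0$ supported in the unit ball $B_1$, and let
$$
\nu=\lambda\nu_0,\qquad \Sigma(y)=\int_\RR\nu(y,x_3)\,dx_3,\qquad y\in\RR^2 .
$$
Up to normalization, $\Sigma$ is the Pedersen conductance of the obstacle. \emph{Neubauer's flow} is the planar vector field $U$ defined by
\begin{equation}\label{neu}
\dv U=0,\qquad \big(1+\tfrac12\Sigma\big)U=\nabla\phi,\qquad \phi(y)-y_1\to0\ \text{ as }|y|\to\infty .
\end{equation}
Its stream function solves $\dv((2+\Sigma)\nabla\psi)=0$, which is the equation for the electric potential mentioned above, without Hall conductance. We regard $U$ as a horizontal vector of $\RR^3$.

\begin{theorem}\label{main}
Let $\Lambda\geq1$ and $N\geq3000$. There exist positive constants $\eps_0,\lambda_0,\eta_0,C$ with the following property. If
$$
0<M\leq\Lambda,\qquad 0<\lambda\leq\Lambda,\qquad \eps\overset{def}{=}M\lambda\leq\eps_0,
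$$
then (MHD) has a solution with $u,B\in H^N_{loc}(\RR^3)$ such that:

(i) (Radiation condition) $|z^\pm|+|\nabla z^\pm|\leq C\eps\,(1+\dist(x,\Gamma_\pm))^{-4/3}$.

(ii) (Wings) There are profiles $W^\pm:\RR^2\to\RR^3$ such that
$$
|z^\pm(x)-W^\pm(y^\pm)|\leq C\eps\langle x_3\rangle^{-1/4}\qquad\text{for }\pm x_3\geq0 .
$$

(iii) (Neubauer's model) The velocity, the profiles and the force on the obstacle satisfy
\begin{gather*}
\|u-MU(x_1-M|x_3|,x_2)\|_\infty+\|W^\pm-2M(U-e_1)\|_\infty\leq C(\eps M+\eps^{3/2}),\\
\Big|\int_{\RR^3}\nu u\,dx-M\int_{\RR^2}\Sigma U\,dy\Big|\leq C\eps^2 .
\end{gather*}

(iv) (Uniqueness) If $\lambda\leq\lambda_0$, then $(u,B)$ is the only $C^1$ solution with
$$
|z^\pm|+|\nabla z^\pm|\leq\eta_0M^{1/2}(1+\dist(x,\Gamma_\pm))^{-4/3}.
$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For any fixed $\nu\not\equiv0$, however large, the theorem applies if $M$ is small, and $u/M$ approaches Neubauer's flow uniformly on $\RR^3$ at the rate $M^{1/2}$. Since $U\not\equiv e_1$, the wings are nontrivial and have infinite energy. The flow may be almost stopped inside them: when $\Sigma$ is constant on a disc and zero outside, (\ref{neu}) gives $U=\frac{4}{4+\Sigma}e_1$ in the disc.
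\item For any fixed $M$, including $M\geq1$, the theorem applies if $\nu$ is small. The leading term is then the field $z_0$ of Section~\ref{linwing}.
\item We do not prove uniqueness for large $\lambda$, nor stability in time. The value of $N$ has not been optimized.
\end{enumerate}
\end{remark}

\subsection{Plan of the proof}\

\noindent$\bullet$ Section~\ref{first} computes the leading term of the solution and defines the weights.

\noindent$\bullet$ Section~\ref{outline} reduces existence to a linear problem, splits its solution as $z=z_F+h$, and lists the a priori estimates.

\noindent$\bullet$ Section~\ref{weights} contains the properties of the weights.

\noindent$\bullet$ Sections~\ref{secth}, \ref{sectz} and~\ref{sectF} give the estimates on $h$, on $z$, and on the force $F$.

\noindent$\bullet$ Section~\ref{end} establishes the asymptotics and uniqueness.

\noindent$\bullet$ The appendix shows that Neubauer's flow has no stagnation point.

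\subsection{Notations}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\nu_0$, $\Lambda$, $N$, unless otherwise indicated. We always take $\eps$ small, and often use $\eps\lesssim M\lesssim1$. We write $|f|_1=|f|+|\nabla f|$. The Leray projector is $\PP$, and $\cR(b\otimes z)=\sum\cR_i\cR_j(b_iz_j)$, where the $\cR_j$ are the Riesz transforms. The letter $I$ denotes a cube of the unit lattice. Estimates for the signs $+$ and $-$ are symmetric, and we usually prove only the first.

\section{The linear wings and the choice of weights}\label{first}

\subsection{Distance to the wings}
With $L=3+20\Lambda\|\nu_0\|_\infty$ and $e^\pm=a^\pm/|a^\pm|$, define
$$
r=(L^2+|x|^2)^{1/2},\qquad \ell_\pm=r-x\cdot e^\pm,\qquad d_\pm=(r\ell_\pm)^{1/2}.
$$
Functions such as $\ell_\pm$ are standard for the Oseen wake, see Farwig~\cite{Farwig}. If $x^\perp$ is the component of $x$ orthogonal to $e^\pm$, then $d_\pm^2=r(L^2+|x^\perp|^2)/(r+x\cdot e^\pm)$. Hence $d_\pm\sim1+\dist(x,\Gamma_\pm)$, and
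\begin{equation}\label{geo}
\langle y^\pm\rangle\lesssim d_\pm\lesssim r\ \text{ everywhere},\qquad d_\pm\sim\langle y^\pm\rangle\ \text{ and }\ d_\mp\sim r\ \text{ if }\pm x_3\geq0 .
\end{equation}
In particular $r\lesssim d_++d_-\lesssim d_+d_-$. Differentiating $\ell_\pm$ gives
\begin{equation}\label{dl}
e^\pm\cdot\nabla\ell_\pm=-\ell_\pm/r,\qquad |\nabla\ell_\pm|\leq\sqrt2\,\ell_\pm/d_\pm .
\end{equation}

\subsection{The linear wings}\label{linwing}
For $0\leq\sigma\leq1$, let $D_\sigma=\sigma-\sigma^2\Delta$ and
$$
R_\sigma^\pm G(x)=\int_0^\infty e^{-\sigma t}\big(e^{\sigma^2t\Delta}\PP G\big)(x-ta^\pm)\,dt ,
$$
so that $(D_\sigma+a^\pm\cdot\nabla)R^\pm_\sigma G=\PP G$. From $\langle x-x'\rangle^{-s}\lesssim\langle x\rangle^{-s}\langle x'\rangle^{s}$ we get
\begin{equation}\label{heat}
e^{-\sigma t}e^{\sigma^2t\Delta}\langle\cdot\rangle^{-s}\lesssim_s e^{-\sigma t/2}\langle\cdot\rangle^{-s}.
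\end{equation}
Let $G$ be supported in $B_1$. Sobolev's embedding near the origin, and the kernel of $\PP$ elsewhere, give the first of the bounds
\begin{equation}\label{lin}
|\p^\alpha\PP G|\lesssim\|G\|_{H^{|\alpha|+2}}\,r^{-3-|\alpha|},\qquad |\p^\alpha R_\sigma^\pm G|\lesssim\|G\|_{H^{|\alpha|+2}}\,d_\pm^{-2-|\alpha|}.
\end{equation}
The second follows by~(\ref{heat}) and integration in $t$, uniformly in $\sigma$. The same argument shows that $\p^\alpha R^\pm_\sigma G\to\p^\alpha R^\pm_0G$ pointwise as $\sigma\to0$, and that $\p^\alpha R^\pm_\sigma G=O_{\sigma,G}(r^{-3-|\alpha|})$ for $\sigma>0$. Since $\sigma+\sigma^2|\xi|^2+ia^\pm\cdot\xi$ has positive real part, we obtain in the limit
\begin{equation}\label{pos}
\int G\cdot R_0^\pm G\,dx\geq0\qquad(G\in H^2\text{ supported in }B_1).
\end{equation}

The following properties of Neubauer's flow are proved in the appendix.

\begin{lemma}\label{lemU}
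Problem~(\ref{neu}) has a unique solution. It is smooth, $|\p^\alpha(\phi-y_1)|\lesssim_\alpha\lambda\langle y\rangle^{-1-|\alpha|}$, and there exists $c_0\in(0,1]$, independent of $\lambda\leq\Lambda$, such that
$$
U\cdot\nabla\phi\geq c_0\quad\text{on }\RR^2 .
$$
\end{lemma}

The leading terms of the force and of the solution will be
$$
F_0=-M\nu\,U(x_1,x_2),\qquad z_0^\pm=R_0^\pm F_0 .
$$
By~(\ref{lin}), $|\p^\alpha z_0^\pm|\lesssim_\alpha\eps d_\pm^{-2}$ for every $\alpha$.

\begin{lemma}\label{lemz0}
For $\pm x_3\geq0$, we have $z_0^++z_0^-=2M(U-e_1)(y^\pm)+O(\eps M)$.
\end{lemma}

\begin{proof}
Write $\PP F_0=F_0-\nabla\pi_0$, with $\pi_0=O(r^{-2})$. The field
$$
G(y)=\int_\RR\PP F_0(y,t)\,dt=-M\Sigma U-\nabla_y\int_\RR\pi_0(y,t)\,dt
$$
is horizontal and divergence free. By~(\ref{neu}), $G-2M(U-e_1)$ is a divergence free gradient. It tends to zero at infinity, so it vanishes.

Let now $x_3\geq0$. We have $x-ta^-=x+ta^+-2Mte_1$ and $|\nabla\PP F_0|\lesssim\eps\langle x_3\rangle^{-4}$. Since $|t|\langle t\rangle^{-4}$ is integrable,
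\[
z_0^++z_0^-=\int_\RR\PP F_0\big((y^+,0)+ta^+\big)\,dt+O(\eps M)=G(y^+)+O(\eps M).\qedhere
\]
\end{proof}

\subsection{The weights}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=0$ for $s\leq1$ and $\zeta'(s)=1$ for $s\geq2$. Let $\Theta(s)=\int_0^s\langle\tau\rangle^{-6/5}d\tau$, which is bounded. For a constant $K$ to be fixed in Lemma~\ref{coer}, set
\begin{gather*}
\Phi_\pm=\phi(y^\mp)+\zeta(\pm x_3),\qquad g_\pm=\langle\Phi_\pm\rangle^{-6/5},\\
\rho_\pm=\ell_\pm^{3/5}e^{-K\Theta(\Phi_\pm)},\qquad \mu_\pm=\rho_\pm\Big(\frac1r+Mg_\pm\Big),\qquad m_\pm=d_\pm^{1.9}r^{-0.51}.
\end{gather*}
The exponential factor is a ghost weight in the sense of Alinhac~\cite{Alinhac}. It records the progress of $z^\pm$ through the opposite wing. Each of these weights $\omega$ satisfies $|\nabla\omega|\lesssim\omega$, so it can be treated as a constant on a cube $I$. For a pair $z=(z^+,z^-)$, define
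$$
\|z\|_{X^j}^2=\sum_\pm\sum_{|\alpha|\leq j}\int\mu_\pm|\p^\alpha z^\pm|^2\,dx .
$$

\section{A priori estimates and the fixed point argument}\label{outline}

Given $A\geq1$, let $\cK$ be the set of pairs $b=(b^+,b^-)$ of divergence free fields such that
\begin{equation}\label{K}
\|b\|_{X^N}\leq A\eps,\qquad |b^\pm-z_0^\pm|_1\leq\eps^{5/4}d_\pm^{-4/3}.
\end{equation}
It is convex, and compact in $C^1_{loc}$. It contains $z_0$ if $A$ is large, by~(\ref{tail}) below. Its elements satisfy
\begin{equation}\label{b}
|b^\pm|_1\lesssim\eps d_\pm^{-4/3},
\end{equation}
with a constant independent of $A$ and $K$. For $b\in\cK$, consider the linear system
\begin{equation}\tag{$L_\sigma$}
(D_\sigma+a^\pm\cdot\nabla)z^\pm+\PP(b^\mp\cdot\nabla z^\pm)=\PP F,\qquad F=-\nu\big(Me_1+\tfrac12(z^++z^-)\big).
\end{equation}

\begin{proposition}\label{prop}
There exist $A$, $C_1$, $\eps_0$ such that, for $\eps\leq\eps_0$ and $b\in\cK$, the system $(L_0)$ has a solution $z\in\cK$ with
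\begin{equation}\label{fine}
|z^\pm-z_0^\pm|_1\leq C_1\eps^{3/2}d_\pm^{-4/3},\qquad \|F-F_0\|_2\leq C_1\eps^2 .
\end{equation}
\end{proposition}

\subsection{Existence of a solution}\label{exist}
Assume the proposition, and let $S(b)$ be the set of all $z\in\cK$ which solve $(L_0)$ and satisfy~(\ref{fine}). It is nonempty and convex. The products $b^\mp\cdot\nabla z^\pm$ are dominated by a multiple of $(d_+d_-)^{-4/3}$, which lies in $L^2$. Hence the graph of $S$ is closed.

By the theorem of Fan and Glicksberg~\cite{Fan,Gl}, a map from a nonempty compact convex subset of a locally convex Hausdorff space to its nonempty convex subsets has a fixed point if its graph is closed. So there exists $z\in S(z)$. As $\cR(z^-\otimes z^+)=\cR(z^+\otimes z^-)$, both equations in~(\ref{els}) hold with the same pressure
\begin{equation}\label{press}
p=\cR(z^-\otimes z^+)+\Delta^{-1}\dv F .
\end{equation}
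This is the solution of Theorem~\ref{main}, and (i) is~(\ref{b}).

\subsection{Regularization and decomposition of $z$}\label{reg}
To prove the proposition, we take $\sigma>0$ small and replace $b$ by its mollification at scale $\sigma$, still denoted by $b$. All derivatives of $b$ are now bounded, and~(\ref{K}) holds with both right-hand sides doubled. The transport terms in $(L_\sigma)$ are skew-symmetric and the friction is nonnegative. The Lax--Milgram lemma and elliptic regularity thus give a divergence free solution $z\in H^\infty$. Decompose it as
$$
z^\pm=z_F^\pm+h^\pm,\qquad z_F^\pm=R_\sigma^\pm F,\qquad h^\pm=-R_\sigma^\pm\dv(b^\mp\otimes z^\pm).
$$
The first term is emitted by the obstacle. The second comes from the interaction, and is better localized. Set $\cE=\eps+\|z\|_{X^N}$, which will be shown to be finite, and note that $\|F\|_{H^j}\lesssim\eps+\|z\|_{X^j}$.

For $\eps$ small depending on $A$, we shall prove, with constants independent of $\sigma$ and $A$, that
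\begin{gather}
\|m_\pm h^\pm\|_2\lesssim\eps\|F\|_{H^3},\label{E1}\\
|h^\pm|_1\lesssim A\eps^{1/2}\cE\,d_\pm^{-4/3},\label{E2}\\
\cE\lesssim\eps.\label{E3}
\end{gather}
We write $V^\pm=a^\pm+b^\mp$ and $q^\pm=\cR(b^\mp\otimes z^\pm)$. The regularization does not disturb weighted energy estimates: if $|\nabla\omega|\leq C\omega$ and $\sigma$ is small depending on $C$, an integration by parts gives
\begin{equation}\label{visc}
\int\omega\,v\cdot D_\sigma v\geq\frac\sigma2\int\omega|v|^2 .
\end{equation}

\section{Weighted analysis: basic results}\label{weights}

\subsection{Singular integrals}
Recall that $\omega\in A_2$ if the product of the averages of $\omega$ and $\omega^{-1}$ over balls is bounded. The Riesz transforms are then bounded on $L^2(\omega)$, with a norm depending only on this bound~\cite{CF}.

\begin{lemma}\label{A2}
Let $d=d_+$ or $d_-$. Uniformly in $M$:

(i) $d^{-\alpha}r^{-\beta}$ is integrable if $\beta>1$ and $\alpha+\beta>3$.

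(ii) $d^\alpha r^\beta\in A_2$ if $|\alpha|<2$ and $|\alpha+\beta|<3$.

(iii) For a matrix field $G$ and $|\alpha|\leq1$, we have $|\p^\alpha\PP\dv G|\lesssim\langle\cdot\rangle^{-4}*\sum_{|\beta|\leq6}|\p^\beta G|$.
\end{lemma}

\begin{proof}
The integral of $d^{-\alpha}$ over $\{r\sim R\}$ is $O(R^{3-\alpha})$, $O(R\log R)$ or $O(R)$, according to whether $\alpha<2$, $\alpha=2$ or $\alpha>2$. This gives (i).

For (ii), take a ball of center $x_0$ and radius $R$. If $R\leq r(x_0)/2$, then $r$ is essentially constant on it, and the average of $d^{\pm\alpha}$ is $O((d(x_0)+R)^{\pm\alpha})$. Otherwise the ball lies in $\{r\leq3R\}$, and the average of $(d^\alpha r^\beta)^{\pm1}$ is $O(R^{\pm(\alpha+\beta)})$.

For (iii), the symbol of $\p^\alpha\PP\dv(1-\Delta)^{-3}$ has size at most $2^j$ on $|\xi|\sim2^j\leq1$, and at most $2^{-4j}$ on $|\xi|\sim2^j\geq1$, with the corresponding bounds on derivatives. Summing the kernels of the dyadic pieces gives $O(\langle x\rangle^{-4})$.
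\end{proof}

\subsection{Absence of trapping}
We first record that, with a constant independent of $K$,
\begin{equation}\label{g}
d_\mp^{-6/5}\lesssim g_\pm\lesssim d_\pm/r .
\end{equation}
Indeed, $|\Phi_+|\lesssim\langle y^-\rangle+\max(x_3,0)\lesssim d_-$. The upper bound is clear if $x_3\leq0$. If $x_3\geq0$, then $\Phi_+=y_1^++(2M+1)x_3+O(1)$, so that $r\lesssim x_3+d_+\lesssim\langle\Phi_+\rangle d_+$.

Let $C_N$ be such that the terms of $\sum_{|\alpha|=N}\p^\alpha z\cdot[\p^\alpha,b\cdot\nabla]z$ in which $b$ carries exactly one derivative are bounded by $C_N|\nabla b|\sum_{|\alpha|=N}|\p^\alpha z|^2$. The next lemma is the main point of the proof.

\begin{lemma}\label{coer}
There exists $K=K(\nu_0,\Lambda,N)$ such that the following holds for small $\eps$. If $|b^\pm-z_0^\pm|_1\leq2\eps^{5/4}d_\pm^{-4/3}$, then at every point and for all $v^\pm\in\RR^3$,
$$
\sum_\pm\Big[-\frac12(V^\pm\cdot\nabla\rho_\pm)|v^\pm|^2+\frac\nu2\rho_\pm v^\pm\cdot(v^++v^-)\Big]\geq\sum_\pm\Big(\frac{\mu_\pm}{10}+C_N\rho_\pm|\nabla b^\mp|\Big)|v^\pm|^2 .
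$$
\end{lemma}

\begin{proof}
\underline{Step 1: the function $\Phi_+$ increases along $V^+$.} We claim that
\begin{equation}\label{escape}
V^+\cdot\nabla\Phi_+\geq c_0M-C\eps/r .
\end{equation}
Denoting by $b_h^-$ the horizontal part of $b^-$, we have
$$
V^+\cdot\nabla\Phi_+=J+(1+b_3^-)\zeta'(x_3),\qquad J=(2Me_1+b_h^-+Mb_3^-e_1)\cdot\nabla\phi(y^-),
$$
and the last term of the first formula is nonnegative. By Lemma~\ref{lemU} and~(\ref{b}),
$$
J=2M+O(\eps\langle y^-\rangle^{-1}).
$$
This proves the claim for $x_3\geq2$, where $\zeta'=1$. It also proves it in any fixed slab $-R_0\leq x_3\leq2$, where $\langle y^-\rangle\sim r$.

For $x_3\leq-R_0$, Lemma~\ref{lemz0} and $|z_0^+|\lesssim\eps r^{-2}$ give
$$
b^-=2M(U-e_1)(y^-)+O(\eps M+\eps R_0^{-2}+\eps^{5/4}).
$$
Therefore $J=2M\big(U\cdot\nabla\phi+O(R_0^{-2}+\eps^{1/4})\big)$. By Lemma~\ref{lemU}, this is at least $c_0M$ if $R_0$ is large and $\eps$ small.

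\underline{Step 2: the transport terms.} By~(\ref{dl}) and~(\ref{b}), $|b^-\cdot\nabla\ell_+|\lesssim\eps\ell_+/(d_+d_-)\lesssim\eps\ell_+/r$. Combining this with~(\ref{dl}), $|a^+|\geq1$ and~(\ref{escape}),
$$
-\frac12V^+\cdot\nabla\rho_+\geq\rho_+\Big(\Big(\frac3{10}-C_K\eps\Big)\frac1r+\frac{c_0}2KMg_+\Big).
$$
By~(\ref{b}) and~(\ref{g}), $|\nabla b^\mp|\leq C'Mg_\pm$, with $C'$ independent of $K$. We fix $K$ by $c_0K/2=1+C'C_N$.

\underline{Step 3: the friction.} Let $\tau=\frac12\log(\rho_+/\rho_-)$. Since $\rho_++\rho_-=2\sqrt{\rho_+\rho_-}\cosh\tau$,
$$
\sum_\pm\rho_\pm v^\pm\cdot(v^++v^-)\geq-(\cosh\tau-1)\sum_\pm\rho_\pm|v^\pm|^2 .
$$
On $B_1$ we have $|\ell_\pm-r|\leq1$, $L\leq r\leq2L$ and $|\Phi_+-\Phi_-|\lesssim M$. Hence $|\tau|\leq L^{-1}+CKM$, and by the choice of $L$,
$$
\frac\nu2(\cosh\tau-1)\leq\frac\nu2(L^{-2}+C_KM)\leq\Big(\frac1{20}+C_K\eps\Big)\frac1r .
$$
For small $\eps$, the coefficient of $\rho_\pm/r$ which remains is at least $1/10$.
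\end{proof}

From now on $K$ is fixed, so that $\rho_\pm\sim\ell_\pm^{3/5}=d_\pm^{6/5}r^{-3/5}$.

\subsection{Comparison of the weights}
By~(\ref{g}) and Lemma~\ref{A2}(i),
\begin{equation}\label{tail}
r^{-2}\lesssim\mu_\pm\lesssim d_\pm^{11/5}r^{-8/5}\lesssim m_\pm^2,\qquad \int\mu_\pm d_\pm^{-4}\,dx\lesssim1 .
\end{equation}
The pressure will be measured with the weights
$$
\kappa_\pm=\frac{|\nabla\rho_\pm|^2}{\mu_\pm},\qquad w_\pm=\ell_\pm^{-2/5}+M^{-1}\ell_\pm^{3/5}.
$$
Lemma~\ref{A2}(ii) applies to both terms of $w_\pm$, so the Riesz transforms are bounded on $L^2(w_\pm)$ uniformly in $M$.

\begin{lemma}\label{comp}
The following inequalities hold:
\begin{subequations}
\begin{align}
&\kappa_\pm\lesssim w_\pm,\qquad \kappa_\pm\lesssim r^{2/5}+r^{8/5}g_\pm^2\lesssim r^2,\label{c0}\\
&\rho_\pm d_\pm^{-4/3}\lesssim M^{-1/2}(\mu_+\mu_-)^{1/2},\label{c1}\\
&w_\pm d_\mp^{-8/3}\lesssim M^{-2}\mu_\pm,\qquad w_\pm d_\pm^{-8/3}\lesssim M^{-1}\mu_\mp .\label{c2}
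\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Since $|\nabla\rho_+|\lesssim\rho_+(d_+^{-1}+g_+)$, we have $\kappa_+\lesssim\rho_+\big(rd_+^{-2}+\min(g_+/M,\,rg_+^2)\big)$. This gives~(\ref{c0}).

Next, $\mu_\pm\gtrsim\rho_\pm(r^{-1}+Md_\mp^{-6/5})$ and $\rho_-\sim\rho_+(d_-/d_+)^{6/5}$. Keeping the cross terms and using $d_++d_-\gtrsim r$,
$$
\mu_+\mu_-\gtrsim M\rho_+^2r^{-1}d_+^{-6/5}\big(1+(d_-/d_+)^{6/5}\big)\gtrsim M\rho_+^2d_+^{-11/5},
$$
which implies~(\ref{c1}).

Finally, $w_+\sim\rho_+(rd_+^{-2}+M^{-1})$. The first part of~(\ref{c2}) follows from $r\lesssim d_+d_-$. The same inequality gives $r\rho_+\lesssim d_+^{11/5}\rho_-$, whence
\[
w_+d_+^{-8/3}\lesssim\rho_-\big(d_+^{11/5-14/3}+M^{-1}r^{-1}d_+^{11/5-8/3}\big)\lesssim M^{-1}\mu_- .\qedhere
\]
\end{proof}

\section{Estimates on $h$}\label{secth}

In this section $h$, $z$, $z_F$, $q$, $V$, $m$ carry the sign $+$, and $b$ the sign $-$. The field $h$ is divergence free and solves
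\begin{equation}\label{eqh}
D_\sigma h+V\cdot\nabla h+\nabla q=-b\cdot\nabla z_F .
\end{equation}

\subsection{Finiteness of the norms}
Here only, constants may depend on $\sigma$ and $F$. Test~(\ref{eqh}) against $\omega h$, where $\omega=\min(r,R)^3$. We have $|\nabla\omega|\leq3\omega^{2/3}$. Moreover $\omega^{2/3}$, being the minimum of an $A_2$ weight and a constant, is in $A_2$ uniformly in $R$. Using~(\ref{visc}), $z_F=O(r^{-3})$ and $\nabla z_F=O(r^{-4})$, we find
$$
\int\omega|h|^2\lesssim1+\int\omega^{2/3}(|h|^2+|q|^2)\lesssim1+\int\omega^{2/3}|h|^2 .
$$
As $h\in L^2$, Young's inequality bounds the left-hand side uniformly in $R$. Thus $r^{3/2}h\in L^2$, and in particular $mh\in L^2$ and $rz\in L^2$. Interpolating on each cube with $z\in H^\infty$ gives $r^{1/2}\p^\alpha z\in L^2$ for all $\alpha$. So $\cE$ is finite, and the integrations by parts of Section~\ref{sectz} are justified.

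\subsection{Control of $mh$ in $L^2$}
Let $\varrho=m^2r=\ell_+^{1.9}r^{1.88}$. By~(\ref{dl}),
$$
-a^+\cdot\nabla\varrho\geq0.02\,m^2,\qquad |\nabla\varrho|\lesssim\frac{m^2r}{d_+},\qquad |b\cdot\nabla\varrho|\lesssim\eps m^2 .
$$
Put $\Omega=mr\,d_+^{-3}d_-^{-4/3}$. Then $\Omega^2\lesssim d_+^{-2.2}r^{-1.68}$ for $x_3\geq0$, and $\Omega^2\lesssim d_-^{-8/3}r^{-1.22}$ for $x_3\leq0$. Hence $\|\Omega\|_2\lesssim1$ by Lemma~\ref{A2}(i). The weight $(mr/d_+)^2=d_+^{1.8}r^{0.98}$ belongs to $A_2$. Therefore, by~(\ref{lin}), (\ref{b}) and $r\lesssim d_+d_-$,
$$
\Big\|\frac{mr}{d_+}q\Big\|_2+\|mr\,b\cdot\nabla z_F\|_2\lesssim\eps\|mh\|_2+\eps\|F\|_{H^3}\|\Omega\|_2 .
$$
Test~(\ref{eqh}) against $\varrho e^{-r/R}h$ and drop the term~(\ref{visc}). The terms where $e^{-r/R}$ is differentiated are dominated by $m^2(|h|^2+|q||h|)$, and vanish as $R\to\infty$. We obtain
$$
\|mh\|_2^2\lesssim\|mh\|_2\big(\eps\|mh\|_2+\eps\|F\|_{H^3}\big),
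$$
which proves~(\ref{E1}).

\subsection{Control of $d_+^{4/3}|h|_1$ in $L^\infty$}
Let $\theta=1/300$. Since $N\geq3000$,
$$
\|f\|_{H^8(I)}\lesssim\|f\|_{L^2(I)}^{1-\theta}\|f\|_{H^{N-2}(I)}^\theta .
$$
By~(\ref{lin}) and~(\ref{tail}), $\sum_Ir^{-2}\|h\|^2_{H^{N-2}(I)}\lesssim\cE^2$. Set $\tilde m=d_+^{1.9}r^{-0.52}$, and note that $\tilde m\lesssim m^{1-\theta}r^{-\theta}$. H\"older's inequality, Sobolev's embedding and~(\ref{E1}) give
\begin{equation}\label{inth}
\sum_I\tilde m^2\|h\|_{W^{6,\infty}(I)}^2\lesssim(\eps^{1-\theta}\cE)^2 .
\end{equation}
For $x_3\leq0$ we have $\tilde m\sim r^{1.38}$, so~(\ref{E2}) holds in this half space.

Along the wing, we have to integrate the equation. Interpolating between~(\ref{b}) and $\|b\|_{H^N(I)}\lesssim A\eps r$, we get
\begin{equation}\label{intb}
|\p^\beta b|\lesssim A\eps\,d_-^{-4/3}r^{0.01}\qquad\text{for }|\beta|\leq6 .
\end{equation}
Consider the line $x=(y,0)+ta^+$. On it,
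$$
\int_\RR\tilde m^2\sum_{|\beta|\leq6}|\p^\beta z|^2\,dt\lesssim\cE^2 .
$$
This follows from~(\ref{inth}) for $h$, and from~(\ref{lin}) and $\tilde m^2d_+^{-4}\lesssim r^{-1.04}$ for $z_F$. Letting $H=\sum_{|\beta|\leq6}|\p^\beta(b\otimes z)|$, the Cauchy--Schwarz inequality yields
$$
\int_\RR H\,dt\lesssim A\eps\cE\Big(\int_\RR d_+^{-3.8}r^{1.06}d_-^{-8/3}\,dt\Big)^{1/2}.
$$
By~(\ref{geo}), the last integrand is $O(\langle y\rangle^{-3.8}\langle t\rangle^{-1.6})$ for $t\geq0$, and $O(\langle y\rangle^{-2.74}\langle y_1+2Mt\rangle^{-8/3})$ for $t\leq0$. Thus
$$
\int_\RR H\,dt\lesssim A\eps M^{-1/2}\cE\langle y\rangle^{-4/3}\lesssim A\eps^{1/2}\cE\langle y\rangle^{-4/3}.
$$
Now apply Lemma~\ref{A2}(iii) and~(\ref{heat}) to the formula defining $h$:
$$
|h(x)|_1\lesssim\int_\RR(\langle\cdot\rangle^{-4}*H)(x-ta^+)\,dt\lesssim A\eps^{1/2}\cE\int_{\RR^2}\frac{\langle y\rangle^{-4/3}\,dy}{\langle y^+-y\rangle^3}\lesssim A\eps^{1/2}\cE\langle y^+\rangle^{-4/3}.
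$$
Since $\langle y^+\rangle\sim d_+$ for $x_3\geq0$, the proof of~(\ref{E2}) is complete. If $A\eps^{1/2}\leq1$, we deduce from~(\ref{E2}) and~(\ref{lin}) that
\begin{equation}\label{zpt}
|z^\pm|_1\lesssim\cE d_\pm^{-4/3}.
\end{equation}

\section{Estimates on $z$}\label{sectz}

Let $\cE'=\eps+\|z\|_{X^{N-1}}$ and $\pi=\Delta^{-1}\dv F$. For $|\alpha|=N$, the fields $v^\pm=\p^\alpha z^\pm$ solve
\begin{multline*}
D_\sigma v^\pm+V^\pm\cdot\nabla v^\pm+\frac\nu2(v^++v^-)\\
=-[\p^\alpha,b^\mp\cdot\nabla]z^\pm-\nabla\p^\alpha(q^\pm+\pi)+\Big(\p^\alpha F+\frac\nu2(v^++v^-)\Big).
\end{multline*}
Test against $\rho_\pm v^\pm$, and sum over $\alpha$ and both signs. By~(\ref{visc}) and Lemma~\ref{coer}, the left-hand side absorbs the terms of the commutator with exactly one derivative on $b$. It still controls $\frac1{10}\sum\int\mu_\pm|\p^\alpha z^\pm|^2$. The last bracket is supported in $B_1$ and involves at most $N-1$ derivatives of $z$, so it contributes $O(\cE\cE')$.

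\subsection{Control of the commutator}
Let $2\leq j\leq N$ and $\vartheta=\frac{j-1}{N-1}>0$. The Gagliardo--Nirenberg inequality on $I$, applied to $\nabla b^-$ and $\nabla z^+$, gives
\begin{align*}
\big\||\nabla^jb^-||\nabla^{N+1-j}z^+|\big\|_{L^2}&\lesssim\big(\|\nabla b^-\|_{L^\infty}\|z^+\|_{H^N}\big)^{1-\vartheta}\big(\|b^-\|_{H^N}\|\nabla z^+\|_{L^\infty}\big)^\vartheta\\
&\lesssim\delta\|\nabla b^-\|_{L^\infty}\|z^+\|_{H^N}+C_\delta\|b^-\|_{H^N}\|\nabla z^+\|_{L^\infty}
\end{align*}
for any $\delta>0$, all norms being taken on $I$. Multiply by $\rho_+\|z^+\|_{H^N(I)}$ and sum over $I$. For the first term, use $\rho_+|\nabla b^-|\lesssim\mu_+$. For the second, use~(\ref{zpt}) and~(\ref{c1}). The total is at most a multiple of
$$
\delta\cE^2+C_\delta M^{-1/2}\cE^2\|b\|_{X^N}\lesssim(\delta+C_\delta A\eps^{1/2})\cE^2 .
$$

\subsection{Control of the pressure}
Since $\dv v^+=0$, an integration by parts bounds its contribution by
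$$
\cE\,\big\|\kappa_+^{1/2}\p^\alpha(q^++\pi)\big\|_2 .
$$
As $r^2\in A_2$, (\ref{c0}) gives $\|\kappa_+^{1/2}\p^\alpha\pi\|_2\lesssim\|F\|_{H^{N-1}}\lesssim\cE'$.

For $q^+$, both divergence conditions yield $-\Delta q^+=\sum\p_ib_j^-\,\p_jz_i^+$, which saves one derivative on each factor. We use the boundedness of the Riesz transforms on $L^2(w_+)$, the product estimate on cubes, and then~(\ref{b}), (\ref{zpt}) and~(\ref{c2}):
\begin{align*}
\int w_+|\p^\alpha q^+|^2&\lesssim\sum_Iw_+\Big(\|\nabla b^-\|^2_{L^\infty(I)}\|z^+\|^2_{H^{N-1}(I)}+\|b^-\|^2_{H^{N-1}(I)}\|\nabla z^+\|^2_{L^\infty(I)}\Big)\\
&\lesssim\eps^2M^{-2}\cE'^2+M^{-1}A^2\eps^2\cE^2\lesssim\cE'^2+A^2\eps\,\cE^2 .
\end{align*}

\subsection{Control of $z$ in $X^N$}
Collecting these bounds,
$$
\cE^2\lesssim(\delta+C_\delta A\eps^{1/2})\cE^2+\cE\cE' .
$$
Choosing $\delta$ small, and then $\eps$ small depending on $A$, we get $\cE\lesssim\cE'$. Interpolation on cubes improves this to $\cE\lesssim\eps+\|z\|_{X^0}$. By~(\ref{lin}), (\ref{tail}) and~(\ref{E1}), we have $\|z\|_{X^0}\lesssim\|F\|_{H^3}$. Interpolating between $\|F\|_2$ and $\|F\|_{H^N}\lesssim\cE$, we conclude that
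\begin{equation}\label{EF}
\cE\lesssim\eps+\|F\|_2 .
\end{equation}

\section{Estimates on $F$}\label{sectF}

\subsection{Control of $F$ in $L^2$}
Write $u=Me_1+\frac12(z^++z^-)$, so that $F=-\nu u$. Testing $(L_\sigma)$ against $z^\pm$, without weights, gives
$$
0\leq\int F\cdot(z^++z^-)=-2\int\nu u\cdot(u-Me_1).
$$
Hence $\int\nu|u|^2\leq M^2\int\nu$, and $\|F\|_2\lesssim\lambda M=\eps$. With~(\ref{EF}), this proves~(\ref{E3}). The constant in~(\ref{E3}) does not depend on $A$, so we can now fix $A$ such that $\cE\leq A\eps$ and $z_0\in\cK$.

\subsection{The limit $\sigma\to0$}
Along a subsequence, $z$ converges in $H^{N-1}_{loc}$, and $F$ in $H^{N-1}$. The products $b^\mp\cdot\nabla z^\pm$ converge in $L^2$ by domination, as in Section~\ref{exist}. The limit thus solves $(L_0)$, for the original field $b$. It satisfies $\|z\|_{X^N}\leq A\eps$, and by~(\ref{E1}) and~(\ref{E2}),
\begin{equation}\label{limit}
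z^\pm=R_0^\pm F+h^\pm,\qquad \|h^\pm\|_{L^2(B_1)}\lesssim\eps^2,\qquad |h^\pm|_1\lesssim\eps^{3/2}d_\pm^{-4/3}.
\end{equation}

\subsection{Control of $F-F_0$}
Let $T=\frac12(R_0^++R_0^-)$ and $v=u-MU(x_1,x_2)$, so that $F-F_0=-\nu v$. By Lemma~\ref{lemz0} and $|\nabla U|\lesssim\lambda$, we have $MU=Me_1+TF_0+O(\eps M)$ on $B_1$. Subtracting this from $u=Me_1+TF+\frac12(h^++h^-)$,
$$
v+T(\nu v)=\tfrac12(h^++h^-)+O(\eps M)\qquad\text{on }B_1 .
$$
Take the scalar product with $\nu v$. The operator $T$ is nonnegative by~(\ref{pos}), so no smallness of $\nu$ is needed, and
$$
\|F-F_0\|_2\lesssim\lambda^{1/2}\|\nu^{1/2}v\|_2\lesssim\lambda(\eps^2+\eps M)\lesssim\eps^2 .
$$
Interpolating with $\|F-F_0\|_{H^6}\lesssim\eps$ gives $\|F-F_0\|_{H^3}\lesssim\eps^{3/2}$. Together with~(\ref{lin}) and~(\ref{limit}), this proves~(\ref{fine}). For small $\eps$ we have $C_1\eps^{3/2}\leq\eps^{5/4}$, so $z\in\cK$. Proposition~\ref{prop} is proved.

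\section{Asymptotics and uniqueness}\label{end}

Let $z$ be the solution obtained in Section~\ref{exist}.

\subsection{The far field}
Both $z^+$ and $z^-$ satisfy bounds of the form~(\ref{intb}). Since $d_+d_-\gtrsim r$, the derivatives of $z^-\otimes z^+$ of order at most $6$ are $O(\eps^2r^{-5/4})$. By $(L_0)$, (\ref{lin}) and Lemma~\ref{A2}(iii),
$$
|a^\pm\cdot\nabla z^\pm|\lesssim\eps r^{-5/4}.
$$
Therefore $W^\pm(y)=\lim_{t\to\infty}z^\pm((y,0)+ta^\pm)$ exists, and (ii) holds.

By~(\ref{fine}) and Lemma~\ref{lemz0},
$$
z^++z^-=2M(U-e_1)(y^\pm)+O(\eps M+\eps^{3/2})\qquad\text{for }\pm x_3\geq0 .
$$
This is the estimate on $u$ in (iii). The estimate on $W^\pm$ follows, since $z^\mp\to0$ along the lines $(y,0)+ta^\pm$. The estimate on the force is a consequence of the second part of~(\ref{fine}).

\subsection{Uniqueness}
For small $\eps$, the solution $z$ belongs to the class in (iv), because $\eps\lesssim\eps^{1/2}M^{1/2}$. Let $\tilde z$ be another solution in this class. The two equations in~(\ref{els}) show that its pressure gradient is $O(\min_\pm d_\pm^{-4/3})=O(r^{-4/3})$. By Liouville's theorem, its pressure is given by the analogue of~(\ref{press}), up to a constant.

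The difference $v=z-\tilde z$ solves
$$
(a^\pm+z^\mp)\cdot\nabla v^\pm+\frac\nu2(v^++v^-)+\nabla(P_1+P_2)=-v^\mp\cdot\nabla\tilde z^\pm ,
$$
where, for either choice of sign,
$$
P_1=\cR(z^\mp\otimes v^\pm+v^\mp\otimes\tilde z^\pm),\qquad P_2=\Delta^{-1}\dv G,\qquad G=-\frac\nu2(v^++v^-).
$$

We first check that $\|v\|_{X^0}<\infty$, using $|v^+|\lesssim d_+^{-4/3}$. The function $\rho_+r^{-1}d_+^{-8/3}\sim d_+^{-22/15}r^{-8/5}$ is integrable by Lemma~\ref{A2}(i). Moreover $\rho_+d_+^{-8/3}\lesssim\langle y^+\rangle^{-31/15}$, and $M\int g_+dt\lesssim1$ on each line $(y,0)+ta^+$, since $\Phi_+=y_1+2Mt+\zeta(t)+O(1)$ there.

Now test against $\chi(x/R)\rho_\pm v^\pm$, where $\chi$ is a cut-off function equal to $1$ near the origin. Since $P_1+P_2\in L^2$ and $\rho_\pm/r\lesssim\min(1,\mu_\pm)$, the terms containing $\nabla\chi$ vanish as $R\to\infty$. Lemma~\ref{coer}, with $b=z$, gives
$$
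\|v\|_{X^0}^2\lesssim\sum_\pm\int\rho_\pm|v^+||v^-||\nabla\tilde z^\pm|+\|v\|_{X^0}\sum_\pm\big\|\kappa_\pm^{1/2}(P_1+P_2)\big\|_2 .
$$
By~(\ref{c1}), the first sum is $O(\eta_0\|v\|_{X^0}^2)$. By~(\ref{c0}) and~(\ref{c2}),
$$
\|\kappa_\pm^{1/2}P_1\|_2\lesssim(\eps M^{-1}+\eta_0)\|v\|_{X^0}=(\lambda+\eta_0)\|v\|_{X^0}.
$$
Finally, $\|P_2\|_2\lesssim\|G\|_2$, and $|P_2|\lesssim r^{-2}\|G\|_2$ for $|x|\geq2$. The second bound in~(\ref{c0}) and $\int g_\pm^2dx_1\lesssim1$ imply $\int\kappa_\pm r^{-4}dx\lesssim1$. Hence
$$
\|\kappa_\pm^{1/2}P_2\|_2\lesssim\|G\|_2\lesssim\lambda\|v\|_{X^0}.
$$
Altogether $\|v\|_{X^0}^2\lesssim(\lambda+\eta_0)\|v\|_{X^0}^2$, so $v=0$ if $\lambda_0$ and $\eta_0$ are small. This completes the proof of Theorem~\ref{main}.

\appendix
\section{Proof of Lemma~\ref{lemU}}

Let $\gamma=1+\Sigma/2$ and $\phi=y_1+\varphi$. Then~(\ref{neu}) reads
$$
\dv(\gamma^{-1}\nabla\varphi)=\p_1(1-\gamma^{-1}).
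$$
The Lax--Milgram lemma gives a solution with $\|\nabla\varphi\|_2\lesssim\lambda$. By elliptic regularity it is smooth, and the derivatives of $\nabla\varphi$ are $O(\lambda)$ on compact sets. Outside the unit disc, $\varphi$ is harmonic with finite Dirichlet integral. After subtracting a constant, its Fourier series there contains only negative powers of $|y|$, which gives the stated decay. Uniqueness follows from the maximum principle.

For the lower bound we use the classical similarity principle of Bers and Vekua, see~\cite{Vekua}. The function $f=\p_1\phi-i\p_2\phi$ satisfies
$$
\bar\p f=\tfrac12\Delta\phi=\tfrac12\nabla\log\gamma\cdot\nabla\phi .
$$
Thus $\bar\p f=kf$, where $k$ is supported in the unit disc and $\|k\|_\infty\lesssim1$. The Cauchy transform $\omega=\frac1{\pi(y_1+iy_2)}*k$ is continuous, belongs to $H^1_{loc}$, tends to zero at infinity, and satisfies $\bar\p\omega=k$ and $\|\omega\|_\infty\lesssim1$. The function $fe^{-\omega}$ is entire and tends to $1$ at infinity, so $f=e^\omega$. Consequently
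$$
U\cdot\nabla\phi=\gamma^{-1}|f|^2\geq\|\gamma\|_\infty^{-1}e^{-2\|\omega\|_\infty}\gtrsim1 .
$$

\end{document}
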